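\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sS}{\mathsf S}
\newcommand{\bg}{\mathbf g}

\title{The scaling limit of the discrete curvature on mated CRT maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the scaling limit of the discrete curvature of the $\e$-mated CRT map under the SLE/LQG embedding. Contreras Hip and Gwynne gave the bound $\e^{o(1)}$ for its sum against a $C_c^2$ test function, and expected that a divergent normalization would be needed. We show that, with no normalization, the curvature converges in law to $-\Delta(a\Phi+\sigma\Phi')$. Here $\Phi$ is the Liouville quantum gravity field, $\Phi'$ is an independent Gaussian free field, and $\sigma>0$. This holds for all $\gamma\in(0,2)$ if each vertex is placed at the midpoint of its cell, and for $\gamma\ge\sqrt2$ if it is placed at the endpoint, as in their work. In the remaining cases the same limit holds after subtracting a multiple, possibly zero, of a complex multiplicative chaos. For $\gamma=\sqrt2$ we show that $a=1/Q$.
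\end{abstract}

\tableofcontents

\section{Introduction}

Large random planar maps are expected to resemble the random surfaces of Liouville quantum gravity (LQG), a theory with a parameter $\gamma\in(0,2)$ which originates in work of Polyakov \cite{Pol}. For several models it is known that the counting measure on the vertices, in a suitable embedding, converges to the LQG area measure. See \cite{GMS21,HS}, and \cite{HY1,HY2} for recent work on circle packing and Riemann uniformization.

Curvature is a more delicate observable, because it has a sign and almost all of it cancels. Contreras Hip and Gwynne \cite{CHG} defined it for LQG surfaces, conjectured that it is the limit of discrete curvature, and gave a subpolynomial bound for mated CRT maps. We know of no later progress on this question. In this paper we obtain the scaling limit in their setting.

\subsection{Curvature for LQG surfaces}

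Put
\[
Q=\frac2\gamma+\frac\gamma2,\qquad \chi=\frac2\gamma-\frac\gamma2 .
\]
By a whole-plane Gaussian free field (GFF) we mean the centered Gaussian generalized function with covariance $\log\big(\max(|z|,1)\max(|w|,1)/|z-w|\big)$. For a field $\Phi$ of this type, $\Phi_r(z)$ is its average on $\partial B_r(z)$, and $\mu_\Phi=\lim_{r\to0}r^{\gamma^2/2}e^{\gamma\Phi_r(z)}dz$ is its area measure \cite{DS}. The curvature $K_\Phi$ is defined in \cite{CHG} by
\begin{equation}\label{contcurv}
\int fK_\Phi\,d\mu_\Phi=\frac\gamma2\int\Phi\,\Delta f,\qquad f\in C_c^2(\C).
\end{equation}
The right side is the limit in probability obtained by mollifying $\Phi$. In the usual convention the metric $e^{2\varphi}|dz|^2$ has curvature measure $-\Delta\varphi\,dz$, which explains the minus signs below.

\subsection{Discrete curvature}

The curvature of a triangulation at a vertex $v$ is $K(v)=\frac\pi3(6-\deg v)$. Conjecture 1.3 of \cite{CHG} concerns maps in the $\gamma$-LQG universality class, drawn in the plane in a reasonable way. It asserts that the sum $\sum_vK(v)f(v)$, suitably normalized, converges in law to \eqref{contcurv} for some variant of the GFF, jointly for finitely many $f$.

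\subsection{Mated CRT maps}

Let $(L,R)$ be a two-sided planar Brownian motion whose coordinates have correlation $-\cos(\pi\gamma^2/4)$. Let $\cdots<y_0<0<y_1<\cdots$ be an independent Poisson process on $\R$ of intensity $\e^{-1}$, and put $m_j=\min_{[y_{j-1},y_j]}L$. The (Poisson) mated CRT map has vertex set $\mathbb Z$. Consecutive vertices are joined by one edge. Vertices $i$ and $k\ge i+2$ are joined by an edge if
\begin{equation}\label{adj}
\max(m_i,m_k)\le\min_{i<l<k}m_l ,
\end{equation}
and by a further edge if the same condition holds for $R$. The resulting map is a triangulation.

Let $\Phi$ be a $\gamma$-quantum cone. Let $\eta$ be an independent whole-plane space-filling SLE$_{16/\gamma^2}$, generated by an imaginary geometry field $\Psi$ and parametrized by $\mu_\Phi$ with $\eta(0)=0$. By \cite{DMS}, we may take $(L,R)$ to be the boundary length process of $\eta$. The map is then the adjacency graph of the \emph{cells} $H_j=\eta([y_{j-1},y_j])$. We fix $\vartheta\in[0,1]$, place the vertex $j$ at
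\[
p_j=\eta\big((1-\vartheta)y_{j-1}+\vartheta y_j\big),\qquad\text{and put}\qquad S_\e(f)=\sum_jK(j)f(p_j).
\]
The choice $\vartheta=1$ is the one made in \cite{CHG}, whose Theorem 1.5 is the upper bound $|S_\e(f)|\le\e^{o(1)}$ with probability tending to one. The choice $\vartheta=1/2$ is the one that does not depend on the direction of $\eta$.

\subsection{Main results}

We write $\Phi'$ for a whole-plane GFF independent of $(\Phi,\Psi)$. All constants depend only on $\gamma$ and $\vartheta$.

\begin{theorem}\label{main}
Suppose that $\vartheta=1/2$ or $\gamma\ge\sqrt2$. There are constants $a\in\R$ and $\sigma>0$ such that, as $\e\to0$,
\begin{equation}\label{limit}
S_\e(f)\longrightarrow-\int(a\Phi+\sigma\Phi')\,\Delta f
\end{equation}
in law, jointly with $(\Phi,\Psi)$ and jointly for any finite set of functions $f\in C_c^2(\C)$.
\end{theorem}

On the unit disk, $(a\Phi+\sigma\Phi')/\sqrt{a^2+\sigma^2}$ is a GFF plus a multiple of $\log|\cdot|$. So Theorem \ref{main} proves the conjecture of \cite{CHG} for this model and embedding. The normalization is a constant, contrary to the expectation stated after \cite[Proposition 1.6]{CHG}.

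The theorem also rules out the convergence \emph{in probability} of $S_\e(f)/a_\e$ to \eqref{contcurv}, which is the hypothesis of that proposition. Indeed, let $f\ne0$. If $a_\e$ were bounded along a subsequence, then $S_\e(f)$ would have a subsequential limit determined by $\Phi$, contradicting $\sigma>0$. If instead $|a_\e|\to\infty$, then the quotient tends to zero.

In the remaining cases one more term can appear. We identify $\R^2$ with $\C$, so that $\nabla f=\partial_1f+i\partial_2f$ and $\langle x,y\rangle=\operatorname{Re}(\bar xy)$. Put
\[
\alpha=\gamma-\frac1\chi,\qquad\text{so that}\qquad\frac\alpha\gamma=\frac{2-\gamma^2}{4-\gamma^2}.
\]

\begin{theorem}\label{second}
Suppose that $\gamma<\sqrt2$. There are constants $a\in\R$, $\sigma>0$ and $b\in\C$ with the following property. For $f\in C_c^2(\C)$ the limit
\[
\fm^\Phi(\nabla f)=\lim_{\rho\to0}\int\Big\langle\nabla f(z),\ b\,\rho^{\alpha Q-1}e^{\alpha\Phi_\rho(z)+i\Psi_\rho(z)/\chi}\Big\rangle\,dz
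\]
exists in probability, and the conclusion of Theorem \ref{main} holds with $S_\e(f)-\e^{-\alpha/\gamma}\fm^\Phi(\nabla f)$ in place of $S_\e(f)$.
\end{theorem}

The term $\fm^\Phi$ is a complex Gaussian multiplicative chaos in the sense of \cite{LRV}. If $b\neq0$, it is nonzero with positive probability for suitable $f$ (see the end of Section \ref{sec-mean}), and then $S_\e(f)$ grows like a power of $1/\e$. Thus \emph{whenever the bound $\e^{o(1)}$ holds, so does the full limit} \eqref{limit}.

Taken as stated, \cite[Theorem 1.5]{CHG} therefore gives $b=0$ for $\vartheta=1$. We do not rely on it, for the following reason. The proof of \cite[Lemma 4.13]{CHG} discards a term by rotation invariance, after conditioning on a circle average of $\Psi$. A rotation adds a constant to $\Psi$, so we do not see how to justify this step, and $b$ is the coefficient of the discarded term.

In the universality class of spanning tree weighted maps we can compute the coefficient of $\Phi$. It is not the classical value $\gamma/2$.

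\begin{theorem}\label{third}
If $\gamma=\sqrt2$, then $a=1/Q$ for every $\vartheta\in[0,1]$.
\end{theorem}

Two questions are left open. We have not decided whether $b=0$ when $\gamma<\sqrt2$ and $\vartheta\ne1/2$. For $\gamma\neq\sqrt2$ we have an integral formula for $a$, but no proof that $a\ne0$.

The starting point of the proof is the observation of \cite[Section 3]{CHG} that $K$ is the divergence of a local flow. As in \cite{GMS19,CHG}, we rewrite the sum as a Lebesgue integral and use the Markov property of the GFF. To reach constant order we compute the conditional mean of the flow in a disk, given the configuration outside. For this we diagonalize the radial Markov semigroup of the two fields, a tool familiar from Liouville conformal field theory \cite{GKRV}. Only three modes survive: $\nabla\Phi$, the rotated gradient of $\Psi$, which has no divergence, and $e^{\alpha\Phi+i\Psi/\chi}$. In Section \ref{sec-wp} we subtract them and show that the remainder converges to white noise. Section \ref{sec-cone} passes to the quantum cone, and Section \ref{sec-const} proves $\sigma>0$ and Theorem \ref{third}.

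\section{Preliminaries}

We write $B_r=B_r(0)$, $\D=B_1$ and $u=1/\chi$. The letters $C$ and $\beta$ denote positive constants which may change from line to line.

\subsection{Quantum cones}

Let $h^0$ be a whole-plane GFF. On $\overline\D$ its covariance is exactly $-\log|z-w|$, and $\E\mu_{h^0}(dz)=dz$. The cone $\Phi$ is taken in its circle average embedding. We use four standard facts.
\begin{itemize}
\item[(Q1)] $\Phi|_\D$ has the law of $(h^0-\gamma\log|\cdot|)|_\D$ \cite[Definition 4.10]{DMS}.
\item[(Q2)] For $k>0$ there is a radius $R_k$, determined by $\Phi$ and tending to $\infty$ with $k$, such that $\Phi(R_k\cdot)+Q\log R_k-k$ has the law of $\Phi$ \cite[Proposition 4.13]{DMS}.
\item[(Q3)] Let $B\subset B_{1/2}$ be a disk. Weight the law of $h^0$ by $\mu_{h^0}(B)$, and sample $x$ from $\mu_{h^0}|_B$, normalized. By Girsanov's theorem $x$ is uniform on $B$, and given $x$ the field is shifted by $-\gamma\log|\cdot-x|$ on $\D$. Hence, given $x$, the field $h^0(x+\cdot)|_{B_{1/2}}$ has the law of $\Phi|_{B_{1/2}}$.
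\item[(Q4)] For $q>0$ and each square $\mathsf T\subset B_{1/2}$ of side $\delta$, we have $\E[\mu_{h^0}(\mathsf T)^{-q}]\le C_q\delta^{-C_q}$. This follows from the existence of negative moments \cite{RV} and scaling.
\end{itemize}

\subsection{Properties of space-filling SLE}

The field $\Psi$ is a whole-plane GFF plus an independent uniform constant, viewed modulo $2\pi\chi$. The left and right boundaries of $\eta$, stopped on hitting a fixed point, are the flow lines of $\Psi$ from that point with angles $\pm\pi/2$. Flow lines of the same angle merge when they meet. For $\gamma\le\sqrt2$, left and right flow lines meet only at a common starting point. We refer to \cite{IG4} for these facts and for (S1).
\begin{itemize}
\item[(S1)] If $\psi$ is conformal, the flow lines of $\Psi\circ\psi-\chi\arg\psi'$ are the preimages of those of $\Psi$. In particular, rotating $\eta$ by $\theta$ amounts to rotating $\Psi$ and adding $\chi\theta$. Adding $\pi\chi$ to $\Psi$ reverses $\eta$. A suitable constant minus $\Psi(\bar z)$ generates the reflected curve $\bar\eta$.
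\item[(S2)] Let $O$ be open. The flow lines stopped on leaving $O$, and through them the oriented segments of $\eta$ in $O$, are a.s.\ determined by the restriction of $\Psi$ to any neighborhood of $\overline O$ \cite[Lemma 2.4]{GMS19}.
\item[(S3)] Fix $r>0$. For each $A>0$, outside an event of probability $O(\delta^A)$, every segment of $\eta$ in $\D$ of diameter at least $r$ contains a disk of radius $\delta$ \cite[Proposition 3.4 and Remark 3.9]{GHM}.
\end{itemize}

The next lemma is natural in view of the relation between SLE$_8$ and the uniform spanning tree. We include a derivation.

\begin{lemma}\label{inversion}
Let $\gamma=\sqrt2$. Regard $\eta$ as an oriented loop on the Riemann sphere, without root or parametrization. Then its law is invariant under $z\mapsto1/z$.
\end{lemma}

\begin{proof}
The curve can be sampled in three steps (\cite[Section 1.4.1]{DMS}, \cite[Section 3.6]{GHS}). The left flow line from $0$ is a whole-plane SLE$_2$. Given it, the right flow line is a chordal SLE$_2(-1;-1)$ from $0$ to $\infty$ in its complement. Given both, the future of $\eta$ is a chordal SLE$_8$ from $0$ to $\infty$ in one of the two remaining components, and the past is the reversal of an independent such curve in the other.

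All three kinds of curve are reversible, by \cite[Theorem 1.20]{IG4}, \cite[Theorem 1.1]{IG2} and \cite{LSW} respectively. So the inversion preserves the law of the pair of flow lines, up to their direction. It reverses this direction and preserves the orientation of the sphere, so it exchanges the roles of the two components. The image of the past runs from $0$ to $\infty$, and the image of the future runs from $\infty$ to $0$. By conformal invariance and reversibility they have the required conditional law.
\end{proof}

\subsection{The radial Markov process}

For $c\in\R$ let $h=h^0+c$, and given $(h,\Psi)$ let $\cP$ be a Poisson process on $\C$ of intensity $\mu_h$. We write $\PP_c$ for the law of $\omega=(h,\Psi,\cP)$. This is our model with $h^0$ in place of $\Phi$ and with $\e=e^{-\gamma c}$. Define
\[
\tau_{z,r}\omega=\big(h(z+r\cdot)+Q\log r,\ \Psi(z+r\cdot),\ (\cP-z)/r\big).
\]
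Let $P_t$ be the semigroup of Brownian motion with drift $-Q$, acting on the variable $c$. Suppose that $U$ is a function of $\omega|_{\overline\D}$ and that $B_r(z)\subset\D$. The exact form of the covariance gives
\begin{equation}\label{zoom}
\E_c[U\circ\tau_{z,r}]=P_t(\E_\cdot U)(c),\qquad t=\log(1/r).
\end{equation}

The \emph{boundary data} of $\omega$ are $(c,\phi,\xi)$. Here $c=h_1(0)$, $\phi=\Psi_1(0)/\chi\in\R/2\pi\mathbb Z$, and $\xi$ lists the nonconstant Fourier coefficients of $h$ and $\Psi$ on $\partial\D$. We have
\[
-\log|e^{-t+i\theta}-e^{-s+i\theta'}|=\min(s,t)+\sum_{n\ge1}n^{-1}e^{-n|t-s|}\cos n(\theta-\theta').
\]
So the boundary data of $\tau_{0,e^{-t}}\omega$ form a Markov process with independent components. The first has semigroup $P_t$. The second is a stationary Brownian motion on the circle with variance $u^2t$. The $n$th Fourier coefficients are stationary Ornstein--Uhlenbeck processes of rate $n$.

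Let $T_t$ be the semigroup of $(\phi,\xi)$ and $\varpi$ its stationary law. An orthogonal basis of $L^2(\varpi)$ consists of the functions $e^{ik\phi}\mathrm H(\xi)$, where $k\in\mathbb Z$ and $\mathrm H$ is a product of Hermite polynomials. The \emph{level} $n$ of $\mathrm H$ is the sum of the degrees of its factors, each multiplied by the rate of its variable. Then
\begin{equation}\label{spectrum}
T_t\big(e^{ik\phi}\mathrm H\big)=e^{-(n+k^2u^2/2)t}e^{ik\phi}\mathrm H .
\end{equation}
The spectral gap is $\delta_1=\min(1,u^2/2)$. By Nelson's hypercontractivity \cite[Chapter 5]{Jan} and the boundedness of the heat kernel on the circle,
\begin{equation}\label{hyper}
\|T_t\|_{L^{3/2}(\varpi)\to L^4(\varpi)}\le C\qquad\text{for }t\ge\log4 .
\end{equation}

Let $\cF_{z,R}$ be the $\sigma$-algebra generated by $\omega$ on $\C\setminus B_R(z)$. Write $\bar U$ for the conditional mean of $U$ given the boundary data. The Markov property of the GFF gives, for $r\le R$ and $B_R(z)\subset\D$,
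\begin{equation}\label{markov}
\E_c[U\circ\tau_{z,r}\mid\cF_{z,R}]=(P_tT_t\bar U)\circ\tau_{z,R},\qquad t=\log(R/r).
\end{equation}
Moreover, the restrictions of $\omega$ to disjoint disks or squares in $\D$ are conditionally independent given $\omega$ outside them.

For $\nu<Q^2/2$ and $\lambda=\sqrt{Q^2-2\nu}$, the operator $G_\nu=\int_0^\infty e^{\nu t}P_t\,dt$ has kernel
\begin{equation}\label{green}
G_\nu(c,c')=\lambda^{-1}\exp\big(Q(c-c')-\lambda|c-c'|\big).
\end{equation}
In particular $G_0(c,c')\le1/Q$, with equality for $c'\le c$. So if $g$ is integrable and $T\geq0$ is fixed, then $G_0|g|$ is bounded, and
\begin{equation}\label{renewal}
\int_0^TP_t|g|(c)\,dt\to0,\qquad\int_T^\infty P_tg(c)\,dt\to\frac1Q\int_\R g\qquad\text{as }c\to\infty .
\end{equation}

\section{Dipole representation of the discrete curvature}\label{sec-dipole}

Let $x_j$ be the Poisson points in $\C$, in the order in which $\eta$ visits them, so that the cell $H_j$ runs from $x_{j-1}$ to $x_j$. These points are independent of $\Psi$. Their left flow lines form a binary tree. The lines from $x_{j-1}$ and $x_j$ merge at a branch point, and up to that point they make up the left boundary of $H_j$. Each of the two tree edges entering this branch point has $H_j$ on one side. We draw an \emph{arrow} from $j$ to the cell on the other side, and we do the same with the right tree. Thus four arrows leave each cell, and arrows are in bijection with tree edges.

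On the quantum cone, the left arrows from $j$ point to the nearest index $i$ on either side of $j$ with $m_i<m_j$. So a pair satisfies \eqref{adj} exactly when it is joined by a left arrow. Consecutive cells are joined by two arrows but by only one edge. Hence there are $\deg j+2$ arrows at $j$, and we recover the identity of \cite[Corollary 3.5]{CHG}:
\begin{equation}\label{div}
K(j)=\frac\pi3\big(\#\{\text{arrows leaving }j\}-\#\{\text{arrows entering }j\}\big).
\end{equation}
For other fields we take \eqref{div} as the definition of $K$. Only bounded cells will matter. When $\gamma=\sqrt2$ the two trees meet only at the points $x_j$, so the union of the cell boundaries is a trivalent graph. In that case $\deg j$ is the number of sides of the face $H_j$ of this graph.

Let $q_j$ be the position of the vertex $j$ for $\vartheta=1/2$. A \emph{dipole} $e$ consists of a weight $w_e$, two points $e^+,e^-$, and a set $\mathcal H_e$ containing them. We use two kinds.
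\begin{itemize}
\item For each arrow from $j$ to $k$, take $w_e=\pi/3$, $e^+=q_j$, $e^-=q_k$ and $\mathcal H_e=H_j\cup H_k$.
\item For each vertex $j$, take $w_e=K(j)$, $e^+=p_j$ and $e^-=q_j$. Let $\mathcal H_e$ be the union of $H_j$ and its neighbors.
\end{itemize}
By \eqref{div},
\begin{equation}\label{dipoles}
S_\e(f)=\sum_ew_e\big(f(e^+)-f(e^-)\big).
\end{equation}
Put $r_e=\operatorname{diam}\mathcal H_e$ and $z_e=(e^++e^-)/2$. Let $\mathcal D$ be the set of dipoles with $1/32\le r_e\le1/16$ and $|z_e|<r_e$, and define
\[
Y=\frac1{\log2}\sum_{e\in\mathcal D}w_e\frac{e^+-e^-}{\pi r_e^2},\qquad N=\sum_{e\in\mathcal D}|w_e| .
\]
For $e\in\mathcal D$ we have $\mathcal H_e\subset B_{1/8}$. By (S2), the configuration $\omega|_{B_{1/4}}$ determines the cells in $B_{1/8}$, their parametrizations and their boundary arcs. These arcs determine the arrows between such cells, and also whether a cell has all of its neighbors in $B_{1/8}$. So $Y$ and $N$ are functions of $\omega|_{B_{1/4}}$.

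\begin{lemma}\label{moments}
For all $p\ge1$, $\beta\in(0,\gamma)$ and $A>0$ there is a constant $C$ such that
\[
\E_c|Y|^p+\E_cN^p\le C\min(e^{\beta c},e^{-Ac}),\qquad c\in\R .
\]
\end{lemma}

\begin{proof}
Let $N_0$ be the number of cells in $B_{1/8}$ of diameter at least $1/96$. For a cell $H_j\subset B_{1/8}$, let $D_j$ be one plus the number of arrows joining it to other cells in $B_{1/8}$. Each $\mathcal H_e$ with $e\in\mathcal D$ contains a cell counted by $N_0$. Hence
\begin{equation}\label{Nbound}
|Y|\le CN\le CN_0\max_jD_j^2 .
\end{equation}

We first bound $N_0$. On the event in (S3) we have $N_0\le\delta^{-2}$, so all moments of $N_0$ are bounded uniformly in $c$. If also $N_0\ge1$, then some square in $B_{1/8}$ of the grid of mesh $\delta/2$ lies in a cell, and so contains at most two Poisson points. By (Q4),
\[
\PP_c[N_0\ge1]\le C_A\delta^A+C_q\delta^{-2-C_q}e^{-q\gamma c}.
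\]
For $c>0$ choose $q$ large, then $\delta$ with $\delta^{2+C_q}=e^{-q\gamma c/2}$, and then $A$ large. This shows that every moment of $N_0$ decays faster than any exponential as $c\to\infty$.

Next, the Mecke formula \cite[Theorem 4.1]{LP}, (Q3) and locality give
\[
\E_c\sum_jD_j^p\le Ce^{\gamma c}\,\E[(1+D^*)^p].
\]
Here $D^*$ is the number of arrows at the cell ending at time $0$ on the quantum cone, after a point has been added at time $0$. The minimum of $L$ over an independent exponential time lies an exponential distance below its starting value. By the strong Markov property, the successive record lows among the minima of the cells after time $0$ therefore form a Poisson process. A later cell sends a left arrow to our cell exactly when its minimum is such a record and lies above the minimum of our cell. The depth of the latter minimum is an independent exponential variable with the same rate. So the number of these arrows is geometric with parameter $1/2$. The same holds for earlier cells and for right arrows. Thus $\E_c\sum_jD_j^p\le C_pe^{\gamma c}$.

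The lemma follows from \eqref{Nbound} and H\"older's inequality, with an exponent close to $1$ on the factor $\max_jD_j^{2p}$.
\end{proof}

For a complex-valued function $U$ of $\omega$ we use the notation
\[
U[z,r]=r^{-1}\,U\circ\tau_{z,r}.
\]
Fix $r_0=1/20$ and $\sS=[-r_0,r_0]^2$. For a bounded function $F:\sS\to\C$, extended by zero, let
\[
J(F)=\int\Big\langle F(z),\int_0^{r_0}Y[z,r]\,\frac{dr}r\Big\rangle\,dz .
\]
A dipole with $r_e>r_0/16$ contributes nothing to $J(F)$. A dipole with $r_e\le r_0/32$ contributes
\begin{equation}\label{contribution}
w_e\Big\langle\frac1{\pi r_e^2}\int_{B_{r_e}(z_e)}F,\ e^+-e^-\Big\rangle .
\end{equation}

\begin{lemma}\label{taylor}
Under $\PP_c$, we have $S_\e(f)-J(\nabla f)\to0$ in probability as $c\to\infty$. The convergence is uniform over any compact set of $C^2$ functions supported in a fixed compact subset of the interior of $\sS$.
\end{lemma}

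\begin{proof}
The curve $\eta$ is continuous and transient, and each of its segments has positive mass. So the largest $r_e$ among the dipoles with $\mathcal H_e\cap\D\neq\emptyset$ tends to zero in probability. Expand $f$ to second order about $z_e$. The quadratic terms cancel in $f(e^+)-f(e^-)$, and the linear term of $\nabla f$ has mean zero on $B_{r_e}(z_e)$. Hence the term of $e$ in \eqref{dipoles} differs from \eqref{contribution} with $F=\nabla f$ by $|w_e|\,o(r_e^2)$, uniformly in $f$. It remains to bound $\sum|w_e|r_e^2$ over the dipoles with $r_e\le r_0/32$ and $B_{r_e}(z_e)\subset\sS$. By \eqref{zoom} and Lemma \ref{moments}, its expectation is at most
\[
C\int_\sS\int_0^{r_0}\E_c[N\circ\tau_{z,r}]\,\frac{dr}r\,dz\le C\,G_0(\E_\cdot N)(c)\le C. \qedhere
\]
\end{proof}

\section{Limit of the main sum in the whole-plane case}\label{sec-wp}

\subsection{The conditional mean}\label{sec-mean}

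Let $M=\int_0^\infty e^tP_tT_t\bar Y\,dt$. By \eqref{markov},
\begin{equation}\label{Mdef}
M[z,R]=\E_c\Big[\int_0^RY[z,r]\,\frac{dr}r\ \Big|\ \cF_{z,R}\Big].
\end{equation}
Let $\bg_h,\bg_\Psi\in\C$ be the gradients at $0$ of the harmonic extensions of $h$ and $\Psi$ from $\partial\D$. Their real and imaginary parts span the Hermite polynomials of level $1$. Also, $\bg_h[z,r]$ is the gradient in $z$ of the average of $h$ over $B_r(z)$, and similarly for $\Psi$.

\begin{prop}\label{mean}
There are constants $a\in\R$, $d\in i\R$ and $b\in\C$, with $b=0$ if $\vartheta=1/2$ or $\gamma\ge\sqrt2$, such that the following holds. Put
\[
\ell=a\bg_h+d\bg_\Psi,\qquad\fm=be^{\alpha c+i\phi},\qquad V=M-\ell-\fm .
\]
Then $\|V+1_{c<0}\,\ell\|_{L^4(\PP_c)}\le Ce^{-\beta|c|}$ for all $c\in\R$.
\end{prop}

\begin{proof}
\emph{Step 1: symmetries.} By (S1), a rotation by $\theta$ preserves $\PP_c$ and multiplies each of $Y$, $e^{i\phi}$, $\bg_h$ and $\bg_\Psi$ by $e^{i\theta}$. So $Y$ is orthogonal to $e^{ik\phi}$ for $k\ne1$, and to $\bar\bg_h$ and $\bar\bg_\Psi$. Therefore
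\[
\bar Y=\mathsf b(c)e^{i\phi}+\mathsf a(c)\bg_h+\mathsf d(c)\bg_\Psi+W(c,\cdot),
\]
where $W$ involves only basis functions with $n\ge2$, or with $n=1$ and $k\ne0$. For these, the rate in \eqref{spectrum} is at least $1+\delta_1$. Together with \eqref{hyper}, this gives
\[
\|T_tW(c,\cdot)\|_4\le Ce^{-(1+\delta_1)t}\|W(c,\cdot)\|_4 .
\]
Reflection sends $(Y,\bg_h,\bg_\Psi)$ to the complex conjugate of $(Y,\bg_h,-\bg_\Psi)$. So $\mathsf a$ is real and $\mathsf d$ is imaginary.

Write $Y=Y'+Y''$, where $Y'$ comes from the arrow dipoles and $Y''$ from the vertex dipoles. Reversing $\eta$ preserves $Y'$ and changes the sign of $e^{i\phi}$. So only $Y''$ contributes to $\mathsf b$. In particular $\mathsf b=0$ if $\vartheta=1/2$.

\emph{Step 2: summing over scales.} With $\nu=1-u^2/2$ we obtain
\[
M=(G_\nu\mathsf b)e^{i\phi}+(G_0\mathsf a)\bg_h+(G_0\mathsf d)\bg_\Psi+\int_0^\infty e^tP_tT_tW\,dt .
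\]
All the time integrals converge absolutely in $L^4(\varpi)$. By Lemma \ref{moments}, the functions $\mathsf a$, $\mathsf d$ and $\|W\|_4$ decay exponentially as $|c|\to\infty$. By \eqref{green}, the last term has $L^4$ norm at most $CG_{-\delta_1}\|W\|_4\le Ce^{-\beta|c|}$. Likewise $G_0\mathsf a=a1_{c\geq0}+O(e^{-\beta|c|})$ and $G_0\mathsf d=d1_{c\geq0}+O(e^{-\beta|c|})$, where
\begin{equation}\label{aformula}
a=\frac1Q\int_\R\mathsf a(c)\,dc,\qquad d=\frac1Q\int_\R\mathsf d(c)\,dc .
\end{equation}

Since $Q^2=\chi^2+4$, the parameter in \eqref{green} for $G_\nu$ is $\lambda=\chi+u$, and $Q-\lambda=\alpha$. If $\gamma>\sqrt2$ then $\alpha<0$. In this case $G_\nu\mathsf b=O(e^{-\beta|c|})$, and we set $b=0$. If $\gamma\le\sqrt2$ then $0\le\alpha<\gamma$, and by Lemma \ref{moments} we may set
\[
b=\lambda^{-1}\int_\R e^{-\alpha c}\,\mathsf b(c)\,dc .
\]
Then \eqref{green} and Lemma \ref{moments} give $G_\nu\mathsf b=be^{\alpha c}+O(e^{-c})$ for $c\ge0$, and $G_\nu\mathsf b=O(e^{\beta c})$ for $c<0$. If $\gamma<\sqrt2$, then $be^{\alpha c}$ also decays as $c\to-\infty$, and the proof is complete. It remains to show that $b=0$ when $\gamma=\sqrt2$.

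\emph{Step 3: the case $\gamma=\sqrt2$.} Now $\alpha=0$ and $u^2=2$. Steps 1 and 2 apply to $Y''$ alone, with the same $b$ and with some $\ell''=a''\bg_h+d''\bg_\Psi$. By the description of degrees after \eqref{div}, $Y''$ depends on $\Psi$ only through the unordered collection of oriented segments of $\eta$ in a disk.

Let $\iota(z)=1+1/(z-1)$, which is an involution. By (S1) and (S2), the segments of $\iota(\eta)$ in $B_{1/4}$ are those generated by $\Psi\circ\iota-\chi\arg\iota'$. This field has the law of $\Psi+g$ on $B_{1/2}$, where $g=2\chi\arg(\cdot-1)$. By Lemma \ref{inversion} and translation invariance, the segments generated by $\Psi$ and by $\Psi+g$ in $B_{1/4}$ therefore have the same law.

Extend $g|_{B_{1/2}}$ to a smooth compactly supported function, and let $\mathcal E$ be the Cameron--Martin density of the corresponding shift of $\Psi$. It has all moments. As $g$ is harmonic, $\mathcal E$ depends only on $\Psi$ outside $B_{1/2}$. Take distinct $z,w\in B_{1/8}$, put $R=|z-w|/3$, and let $I(z)=\int_\rho^RY''[z,r]\,dr/r$. Then
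\[
\E_c\big[I(z)\overline{I(w)}\,(\mathcal E-1)\big]=0 .
\]
Condition on $\omega$ outside $B_R(z)\cup B_R(w)$, let $\rho\to0$, and then let $c\to\infty$. By Step 2, the identity persists with $(\fm+\ell'')[\cdot,R]$ in place of $I$.

The cross terms between $\fm$ and $\ell''$ vanish, because the additive constant of $\Psi$ is uniform. We have $\E\big[\fm[z,R]\overline{\fm[w,R]}\big]=|b|^2|z-w|^{-2}$. The shift multiplies $\fm[z,R]$ by $e^{ig(z)/\chi}$ and adds $d''\nabla g(z)$ to $\ell''[z,R]$. Thus
\[
|b|^2\,\frac{e^{i(g(z)-g(w))/\chi}-1}{|z-w|^2}+|d''|^2\,\nabla g(z)\overline{\nabla g(w)}=0 .
\]
Let $w\to z$ in the direction of $\nabla g(z)\ne0$. The second term stays bounded, while the fraction does not. Hence $b=0$.
\end{proof}

Since $\alpha Q-\alpha^2/2+u^2/2=1$, both $\ell$ and $\fm$ are eigenfunctions of $P_tT_t$ with eigenvalue $e^{-t}$. For $0<\rho\le R$ define
\[
X^{\rho,R}(z)=\int_\rho^RY[z,r]\,\frac{dr}r+V[z,\rho],\qquad X^{\rho,R}(F)=\int\langle F(z),X^{\rho,R}(z)\rangle\,dz .
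\]
The variable $X^{\rho,R}(z)$ depends only on $\omega$ in $\overline{B_R(z)}$. By \eqref{markov} and \eqref{Mdef},
\begin{equation}\label{martingale}
\E_c[X^{\rho,R}(z)\mid\cF_{z,R}]=V[z,R].
\end{equation}

\begin{lemma}\label{cutoff}
Let $R\le1/4$, and let $F$ be bounded and supported in $B_{3/4}$. As $\rho\to0$, the variable $X^{\rho,R}(F)$ converges in $L^{3/2}(\PP_c)$ to a limit $X^{0,R}(F)$. Its $L^{3/2}$ norm is at most $C(1+e^{\gamma c})\|F\|_\infty$ for all $\rho$.
\end{lemma}

\begin{proof}
Since $\gamma Q-\gamma^2/2=2$, we can choose $\beta<\gamma$ with $\beta Q-\beta^2/2>3/2$. By \eqref{zoom} and Lemma \ref{moments},
\[
\|Y[z,r]\|_{3/2}\le Cr^{-1}\big(e^{\beta c}r^{\beta Q-\beta^2/2}\big)^{2/3},
\]
which is a positive power of $r$. This controls the integral of $Y$, and by \eqref{Mdef} it shows that $M[z,\rho]\to0$.

The variable $\int\langle F,\ell[\cdot,\rho]\rangle$ is Gaussian, with variance at most $C\|F\|_2^2$. It converges in $L^2$ to a limit $\ell(F)$.

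Finally suppose $b\neq0$, so that $\gamma<\sqrt2$. The covariance of two circle averages is at most $-\log|z-w|$, with equality for disjoint disks. Hence
\begin{equation}\label{chaos}
0\le\E_c\big[\fm[z,\rho]\overline{\fm[w,\rho']}\big]\le|b|^2e^{2\alpha c}|z-w|^{-\alpha^2-u^2},
\end{equation}
with equality on the right when $|z-w|\ge\rho+\rho'$. As $\alpha,u>0$ and $\alpha+u=\gamma$, we have $\alpha^2+u^2<2$. So $\int\langle F,\fm[\cdot,\rho]\rangle$ converges in $L^2$ to a limit $\fm(F)$, and it has norm at most $Ce^{\alpha c}\|F\|_\infty$.
\end{proof}

For $F$ supported in $\sS$ we write
\[
X(F)=X^{0,r_0}(F)=J(F)-\ell(F)-\fm(F).
\]
Since $d$ is imaginary, $\Psi$ enters $\ell(\nabla f)$ only through the integral of a Jacobian, which vanishes. Thus
\begin{equation}\label{identify}
\ell(\nabla f)=-a\int h^0\Delta f,\qquad\fm(\nabla f)=\e^{-\alpha/\gamma}\fm^{h^0}(\nabla f).
\end{equation}

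We record two more consequences of \eqref{chaos}. The $H^{-1}$ norm has a logarithmic kernel, so $\fm[\cdot,\rho]$ also converges in probability in $H^{-1}$ on $\sS$. Also, if $b\ne0$ and $f\ne0$, then $\fm(\nabla f)$ has positive variance, because the kernel in \eqref{chaos} is strictly positive definite and the phase of $\fm$ is uniform. By (Q1), $\fm^\Phi(\nabla f)$ is then nonzero with positive probability if $f$ is supported in $\sS\setminus\{0\}$.

The main result of this section is the following. We couple the laws $\PP_c$ by using the same $(h^0,\Psi)$ for all $c$.

\begin{prop}\label{clt}
There is a constant $\sigma\ge0$ such that, for each continuous $F$ supported in $\sS$ and each integrable function $Z$ of $(h^0,\Psi)$,
\[
\lim_{c\to\infty}\E_c\big[Ze^{iX(F)}\big]=\E[Z]\exp\big(-\pi\sigma^2\|F\|_2^2\big).
\]
\end{prop}

We will deduce it from two moment estimates. In both, $F$ is a bounded measurable function supported in $\sS$, and the constants do not depend on $c\in\R$ or $\rho\in(0,r_0]$.

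\begin{prop}\label{variance}
We have $\|X^{\rho,r_0}(F)\|_{L^2(\PP_c)}\le C\|F\|_\infty$. There is a constant $\sigma\ge0$ such that, if $F$ is continuous almost everywhere, then
\[
\lim_{c\to\infty}\lim_{\rho\to0}\E_c[X^{\rho,r_0}(F)^2]=2\pi\sigma^2\|F\|_2^2 .
\]
\end{prop}

\begin{prop}\label{fourth}
We have $\|X^{\rho,r_0}(F)\|_{L^4(\PP_c)}\le C\|F\|_\infty$.
\end{prop}

\subsection{Diagonal and off-diagonal integrals}

\begin{proof}[Proof of Proposition \ref{variance}]
For $z,w\in\sS$ let $R=\max(\rho,|z-w|/3)\le r_0$. We view complex numbers as real vectors. Differentiating in the upper cutoff gives
\begin{align*}
X^{\rho,r_0}(z)\otimes X^{\rho,r_0}(w)={}&X^{\rho,R}(z)\otimes X^{\rho,R}(w)\\
&+\int_R^{r_0}\Big(Y[z,r]\otimes X^{\rho,r}(w)+X^{\rho,r}(z)\otimes Y[w,r]\Big)\frac{dr}r .
\end{align*}
If $|z-w|>3\rho$, the closed disks of radius $R$ about $z$ and $w$ are disjoint. By \eqref{martingale}, the first term then has the same mean as $V[z,R]\otimes V[w,R]$. So $\E_c[X^{\rho,r_0}(F)^2]=I_1+I_2+I_3$, where
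\begin{align*}
I_1&=\iint_{|z-w|\le3\rho}\E_c\big[\langle F(z),V[z,\rho]\rangle\langle F(w),V[w,\rho]\rangle\big]\,dz\,dw,\\
I_2&=2\int_\sS\int_\rho^{r_0}\E_c\big[\langle F(z),Y[z,r]\rangle\,X^{\rho,r}(F1_{B_{3r}(z)})\big]\,\frac{dr}r\,dz,\\
I_3&=\iint_{|z-w|>3\rho}\E_c\big[\langle F(z),V[z,R]\rangle\langle F(w),V[w,R]\rangle\big]\,dz\,dw .
\end{align*}
We show that each term is bounded by $C\|F\|_\infty^2$ and has an iterated limit of the form $\int\mathsf q(F(z))\,dz$. Here $\mathsf q$ is a quadratic form on $\R^2$ that does not depend on $F$. By rotation invariance each $\mathsf q$ will be a multiple of $|\cdot|^2$, which proves the proposition.

\emph{The term $I_1$.} Proposition \ref{mean} and \eqref{zoom} give $\|V[z,\rho]\|_2\le C/\rho$, and hence the bound. They also give $\rho\,\|(V+\ell)[z,\rho]\|_2\to0$ as $\rho\to0$, uniformly in $z$, because the drift of $P_t$ is negative. So in the limit we may replace $V$ by $-\ell$. The covariance of $\ell[\cdot,\rho]$ is $\rho^{-2}$ times a fixed bounded function of $(z-w)/\rho$. The limit therefore has the required form.

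\emph{The term $I_2$.} For $v\in\C$, a bounded function $F'$ and $0\le\rho'\le1/4$, put
\[
\mathsf n^{\rho'}(c;v,F')=\E_c\big[\langle v,Y[0,1/4]\rangle\,X^{\rho',1/4}(F'1_{B_{3/4}})\big].
\]
Use H\"older's inequality with Lemma \ref{moments} for $p=3$ and with Lemma \ref{cutoff}. This gives
\[
|\mathsf n^{\rho'}(c;v,F')|\le Ce^{-\beta|c|}|v|\,\|F'1_{B_{3/4}}\|_\infty ,
\]
and $\mathsf n^{\rho'}\to\mathsf n^0$ as $\rho'\to0$. By \eqref{zoom}, the expectation in $I_2$ equals
\[
P_t\,\mathsf n^{\rho/(4r)}\big(\,\cdot\,;F(z),F(z+4r\cdot)\big)(c),\qquad t=\log(1/(4r)).
\]
The bound follows because $G_0$ is bounded. Let $\rho\to0$ and then $c\to\infty$. By \eqref{renewal}, only arbitrarily small $r$ contribute. At a continuity point $z$ we may therefore replace $F(z+4r\cdot)$ by the constant $F(z)$. The limit has the required form with $\mathsf q(v)=\frac2Q\int_\R\mathsf n^0(c;v,v)\,dc$.

\emph{The term $I_3$.} For $|\theta|=1$ let $\Gamma(c,\theta)=\E_c\big[V[\theta/2,1/3]\otimes V[-\theta/2,1/3]\big]$. Put $x=z-w$, and apply \eqref{zoom} to the disk of radius $|x|$ about $(z+w)/2$. We find that $I_3$ is the quadratic form of the convolution kernel
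\[
1_{3\rho<|x|<1}\,|x|^{-2}\,P_{\log(1/|x|)}\Gamma(\cdot,x/|x|)(c).
\]
Proposition \ref{mean} and the Cauchy--Schwarz inequality give
\[
\Gamma(c,\theta)=1_{c<0}\Gamma_\ell(\theta)+\widetilde\Gamma(c,\theta),\qquad|\widetilde\Gamma(c,\theta)|\le Ce^{-\beta|c|},
\]
where $\Gamma_\ell$ is defined like $\Gamma$ with $\ell$ in place of $V$.

The kernel coming from $\widetilde\Gamma$ has bounded $L^1$ norm. By \eqref{renewal}, in the iterated limit it concentrates at $x=0$, and its integral tends to $Q^{-1}\iint\widetilde\Gamma$. Its contribution thus has the required form.

The entries of $\Gamma_\ell$ are second derivatives of a logarithm, so they are linear combinations of $\theta^2$ and $\theta^{-2}$. The corresponding kernel is $\zeta(|x|)|x|^{-2}\Gamma_\ell(x/|x|)$, where
\[
\zeta(r)=1_{3\rho<r<1}\,P_{\log(1/r)}1_{(-\infty,0)}(c)\in[0,1].
\]
Its Fourier transform at frequency $k$ is bounded by $C\int_0^\infty\zeta(r)|\mathrm J_2(r|k|)|\,dr/r$, where $\mathrm J_2$ is the Bessel function. Since $|\mathrm J_2(s)|\le C\min(s^2,s^{-1/2})$, this is bounded. It tends to zero in the iterated limit by dominated convergence. By Plancherel's theorem, this last contribution is at most $C\|F\|_2^2$ and tends to zero.
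\end{proof}

\subsection{Fourth moments}

\begin{proof}[Proof of Proposition \ref{fourth}]
Let $\Theta(\rho)$ be the supremum of $\|X^{\rho,r_0}(F)\|_{L^4(\PP_c)}$ over all $c$ and all $F$ with $\|F\|_\infty\le1$. By Lemma \ref{moments} and Proposition \ref{mean}, $\Theta(\rho)\le C/\rho$. We derive a recursion in $\rho$. Constants written $C$ will not depend on the integer $n\geq2$.

Divide $\sS$ into $n^2$ squares $\sS_i=z_i+\sS/n$. For $\rho\le r_0/n$, the variable $X^{\rho,r_0}(F)$ differs by at most $C_n$ in $L^4$ from $\sum_iX_i$, where
\[
X_i=X^{\rho,r_0/n}(F1_{\sS_i})=n^{-1}X^{n\rho,r_0}\big(F(z_i+\cdot/n)1_\sS\big)\circ\tau_{z_i,1/n}.
\]
Write $\Theta=\Theta(n\rho)$. By \eqref{zoom}, Proposition \ref{variance} and interpolation,
\[
\|X_i\|_2\le C/n,\qquad\|X_i\|_4\le\Theta/n,\qquad\|X_i\|_3\le C\Theta^{2/3}/n .
\]
Split the indices into $21^2$ classes so that the disks $B_{1/n}(z_i)$ in each class have disjoint closures. Fix a class, and let $\cG$ be generated by $\omega$ outside its disks. Given $\cG$, the variables $X_i$ in the class are independent. Each depends only on $\omega$ in $B_{1/(4n)}(z_i)$. So \eqref{markov} and \eqref{hyper} give
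\[
\|\E[X_i\mid\cG]\|_4\le C\|X_i\|_{3/2}\le C/n,\qquad\|\E[X_i^2\mid\cG]\|_2\le C\|X_i^2\|_{3/2}\le C\Theta^{4/3}/n^2 .
\]
Expanding the fourth power, and summing over the class, we get
\[
\E\Big(\sum_i\big(X_i-\E[X_i\mid\cG]\big)\Big)^4\le3\,\E\Big(\sum_i\E[X_i^2\mid\cG]\Big)^2+16\sum_i\E X_i^4\le C\Theta^{8/3}+Cn^{-2}\Theta^4 .
\]
Adding up the classes yields
\[
\Theta(\rho)\le C_n+C\,\Theta(n\rho)^{2/3}+Cn^{-1/2}\Theta(n\rho).
\]
Fix $n$ so large that $Cn^{-1/2}\le1/4$. Then $\Theta(\rho)\le C'+\frac12\Theta(n\rho)$. Since $\Theta$ is bounded on $[r_0/n,r_0]$, it is bounded on $(0,r_0]$.
\end{proof}

\subsection{End of the proof of Proposition \ref{clt}}

By Proposition \ref{fourth}, the convergence $X^{\rho,r_0}(F)\to X(F)$ holds in $L^2$. Therefore
\begin{equation}\label{summary}
\|X(F)\|_{L^4(\PP_c)}\le C\|F\|_\infty,\qquad\lim_{c\to\infty}\E_c[X(F)^2]=2\pi\sigma^2\|F\|_2^2,
\end{equation}
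where the second statement requires $F$ to be continuous almost everywhere. By Lemma \ref{moments}, changing the upper cutoff from one fixed value to another changes $X(F)$ by a term which tends to zero in $L^4$ as $c\to\infty$.

Fix $F$ as in the proposition, a small $\delta>0$ and a large $n$. Let $\sS_i$ be the squares above, and let $F_i$ be the restriction of $F$ to $z_i+(1-\delta)\sS/n$. Put
\[
r_1=\delta r_0/(2n),\qquad X_i=X^{0,r_1}(F_i),\qquad s_i=2\pi\sigma^2\|F_i\|_2^2 .
\]
By \eqref{summary}, $\limsup_c\E_c(X(F)-\sum_iX_i)^2\le C\delta$. Also $|\sum_is_i-2\pi\sigma^2\|F\|_2^2|\le C\delta$. Up to a term tending to zero in $L^4$,
\begin{equation}\label{block}
X_i=n^{-1}X\big(F_i(z_i+\cdot/n)\big)\circ\tau_{z_i,1/n},\qquad\text{so that}\qquad\limsup_c\|X_i\|_4\le C/n .
\end{equation}
Let $\cG_n$ be generated by $\omega$ outside the interiors of the squares $\sS_i$. The $X_i$ are conditionally independent given $\cG_n$.

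\emph{Conditional means.} For $z$ in the support of $F_i$ we have $\cG_n\subset\cF_{z,r_1}$. By \eqref{martingale},
\[
\E[X_i\mid\cG_n]=\int\big\langle F_i(z),\E[V[z,r_1]\mid\cG_n]\big\rangle\,dz .
\]
This tends to zero in $L^2$ as $c\to\infty$, by Proposition \ref{mean}.

\emph{Conditional variances.} Let $v_i=\E[X_i^2\mid\cG_n]$ and $R=n^{-1/2}$. Apply \eqref{markov} to the square of \eqref{block}. The spectral gap of $T_t$ and \eqref{summary} give
\[
\limsup_c\big\|\E[X_i^2\mid\cF_{z_i,R}]-s_i\big\|_2\le Cn^{-2}(nR)^{-\delta_1}=Cn^{-2-\delta_1/2}.
\]
If $|z_i-z_j|>2R$, then
\[
\E[(v_i-s_i)(v_j-s_j)]=\E[(X_i^2-s_i)(X_j^2-s_j)]=\E\Big[\E[X_i^2-s_i\mid\cF_{z_i,R}]\,\E[X_j^2-s_j\mid\cF_{z_j,R}]\Big],
\]
which is at most $Cn^{-4-\delta_1}$ in the limit. There are $O(n^3)$ other pairs $(i,j)$, and each contributes $O(n^{-4})$. As $\delta_1\le1$, we obtain
\[
\limsup_c\E\Big(\sum_i(v_i-s_i)\Big)^2\le Cn^{-\delta_1}.
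\]

\emph{Conclusion.} Conditional independence and Taylor's formula give
\[
\Big|\E\big[e^{i\sum_jX_j}\mid\cG_n\big]-e^{-\frac12\sum_jv_j}\Big|\le\sum_j\big|\E[X_j\mid\cG_n]\big|+C\sum_j\E\big[|X_j|^3\mid\cG_n\big].
\]
The right side has expectation at most $C/n$ in the limit $c\to\infty$.

By approximation in $L^1$, we may assume that $Z$ is a bounded Lipschitz function of $\phi$ and of finitely many smooth averages of the fields. The conditional variance of such an average given $\cG_n$ is that of zero boundary GFFs in the small squares, which is $O(n^{-2})$. So $\E|Z-\E[Z\mid\cG_n]|\to0$ as $n\to\infty$, uniformly in $c$. Letting $c\to\infty$, then $n\to\infty$, and then $\delta\to0$ proves the proposition. \qed

\section{Transferring to the quantum cone}\label{sec-cone}

We now prove Theorems \ref{main} and \ref{second}, apart from the strict inequality $\sigma>0$. As in \cite{GMS19,CHG}, the log singularity is produced by re-rooting at a typical point. For a field $\Xi$ independent of $\Psi$, construct $S_\e$ from $\Xi$ and put
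\[
E_\e(f)=S_\e(f)+a\int\Xi\,\Delta f-\e^{-\alpha/\gamma}\fm^\Xi(\nabla f).
\]
The last term is absent when $b=0$. Write $f_{x,r}=f((\cdot-x)/r)$, and note that $\|\nabla f_{x,r}\|_2=\|\nabla f\|_2$.

We call $\Xi$ \emph{good} on an open set $O$ if the following holds for each $f\in C_c^2(\C)$. Let $(x,r,Z)$ be any random variables chosen before the Poisson points are sampled. Assume that $Z$ is integrable and vanishes unless $f_{x,r}$ is supported in $O$. Then the limits defining $E_\e(f_{x,r})$ exist in probability on $\{Z\ne0\}$, and
\begin{equation}\label{good}
\lim_{\e\to0}\E\big[Ze^{iE_\e(f_{x,r})}\big]=\E[Z]\exp\big(-\pi\sigma^2\|\nabla f\|_2^2\big).
\end{equation}
The variance of $\int\Phi'\Delta f$ is $2\pi\|\nabla f\|_2^2$, and $E_\e$ is linear in $f$. So it suffices to show that $\Phi$ is good on $\C$.

\begin{lemma}\label{hgood}
The field $h^0$ is good on the interior of $\sS$.
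\end{lemma}

\begin{proof}
We may restrict $(x,r)$ to a compact box on which $f_{x,r}$ is supported in the interior of $\sS$. The map $(x,r)\mapsto\nabla f_{x,r}$ is Lipschitz for the supremum norm. By Kolmogorov's criterion, the Gaussian approximations to $\ell(\nabla f_{x,r})$ converge in probability uniformly on the box. The same holds for $\fm(\nabla f_{x,r})$, by the convergence in $H^{-1}$. By Lemma \ref{taylor} and \eqref{identify}, we have $E_\e(f_{x,r})-X(\nabla f_{x,r})\to0$ in probability, uniformly on the box.

By \eqref{summary}, the increments of $(x,r)\mapsto X(\nabla f_{x,r})$ have fourth moments bounded by a constant times the fourth power of the distance. There are three parameters and $4>3$. So Kolmogorov's criterion shows that these processes are equicontinuous in probability, uniformly in $c$. We may thus assume that $(x,r)$ takes finitely many values. After conditioning on $(h^0,\Psi)$, \eqref{good} follows from Proposition \ref{clt}.
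\end{proof}

Goodness is preserved by three operations.
\begin{enumerate}
\item[(i)] We may replace $\Xi$ by a field whose law on $O$ is absolutely continuous with respect to that of $\Xi$. Indeed, by (S2), with probability tending to one $E_\e(f_{x,r})$ is determined by $(x,r)$ and the configuration in $O$. The density can be absorbed into $Z$.
\item[(ii)] We may add a deterministic constant to $\Xi$. This only multiplies $\e$ by a constant.
\item[(iii)] We may replace $\Xi$ by $\Xi(x_0+r_1\cdot)+Q\log r_1$, and $O$ by $(O-x_0)/r_1$, where $(x_0,r_1)$ is random and the triple $(\Xi,x_0,r_1)$ is independent of $\Psi$. Each term of $E_\e$ is invariant under this change of coordinates. The field $\Psi(x_0+r_1\cdot)$ has the law of $\Psi$ and is still independent of the triple.
\end{enumerate}

Apply (Q3) with $B=B_{r_0/2}$. By Lemma \ref{hgood}, (i) and (iii), the cone $\Phi$ is good on $B_{r_0/2}$. By (Q2), (ii) and (iii), we then get \eqref{good} for $\Phi$ whenever $Z$ vanishes unless $f_{x,r}$ is supported in $B_{R_kr_0/2}$. Letting $k\to\infty$ shows that $\Phi$ is good on $\C$. \qed

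\medskip
We will need one more good field. By (ii) and (iii), a whole-plane GFF normalized on $\partial B_k$ is good on $B_{kr_0}$. Let $\mathcal N$ be an independent standard Gaussian variable and $g$ a deterministic smooth function. By the Cameron--Martin theorem, the law of $h^0+\mathcal N+g$ on $B_{kr_0}$ is absolutely continuous with respect to the law of that GFF. Hence
\begin{equation}\label{spheregood}
h^0+\mathcal N+g\ \text{ is good on }\C .
\end{equation}

\section{The constants in the limit}\label{sec-const}

\subsection{Positivity of the noise}

The following proposition completes the proofs of Theorems \ref{main} and \ref{second}.

\begin{prop}
We have $\sigma>0$.
\end{prop}

\begin{proof}
Let $\Pi_x\in\C$ be the change in $\sum_jK(j)p_j$ when a point $x$ is added to the Poisson process. Only finitely many terms change. We show that $\sigma=0$ would force $\Pi_x=0$, and then that this is impossible.

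\emph{Step 1.} Give the points of $\cP$ independent uniform marks in $[0,1]$. For $s\in[1/2,1)$ let $\cP^s$ consist of the points with mark at most $s$. Consider the $\cP^s$-cell containing $x$, the $\cP^s$-cells meeting it, and the $\cP^s$-cells meeting those. Let $\varrho_x^s$ be the radius of the smallest closed disk about $x$ which contains them all. Every dipole altered by adding $x$ to $\cP$ has $\mathcal H_e$ inside this disk.

Put $\delta_0=r_0/100$. Suppose that $x\in B_{r_0/2}$ and $\varrho_x^s\le\delta_0$. By \eqref{contribution}, adding $x$ then changes $J(v1_\sS)$ by exactly $\langle v,\Pi_x\rangle$, for each $v\in\C$.

The variance of a square integrable Poisson functional is at least the integral, against the intensity measure, of the square of its mean change on adding a point \cite[Theorem 18.6]{LP}. We apply this to $\cP\setminus\cP^s$, conditionally on $(h,\Psi,\cP^s)$. Note that $X-J$ is determined by $(h,\Psi)$. With $\Pi_x^s=\E[\Pi_x\mid h,\Psi,\cP^s]$, we get
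\begin{equation}\label{lower}
\sum_{v\in\{1,i\}}\E_c[X(v1_\sS)^2]\ge(1-s)\,\E_c\int_{B_{r_0/2}}1\{\varrho_x^s\le\delta_0\}\,|\Pi_x^s|^2\,\mu_h(dx).
\end{equation}
Define
\[
g_s(c)=\E_c\int_{B_{1/8}}1\{1/32\le\varrho_x^s\le1/16\}\,|\Pi_x^s|^2\,\mu_h(dx).
\]
By (S2), the integral depends only on the marked configuration in $B_{1/2}$. So \eqref{zoom} gives
\begin{equation}\label{lowerzoom}
\E_c\int_{B_{r/8}(z)}1\{r/32\le\varrho_x^s\le r/16\}\,|\Pi_x^s|^2\,\mu_h(dx)=r^2P_{\log(1/r)}g_s(c).
\end{equation}
Integrate this against $r^{-3}dr\,dz$ over $z\in B_{r_0/4}$ and $r\le16\delta_0$. Each $x$ receives a bounded weight. By \eqref{summary}, \eqref{lower} and \eqref{renewal}, applied to truncations of $g_s$, we obtain
\[
\sigma^2\ge C^{-1}(1-s)\int_\R g_s(c)\,dc .
\]

Suppose that $\sigma=0$. Then $g_s=0$ almost everywhere, so \eqref{lowerzoom} vanishes for every $c$. Hence, $\PP_c$-a.s., $\Pi_x^s=0$ for $\mu_h$-a.e.\ $x\in B_{r_0/4}$ with $\varrho_x^s<\delta_0$. Now let $s\uparrow1$ along a sequence. On $\{\varrho_x^{1/2}<\delta_0\}$ we have $\varrho_x^s<\delta_0$ and $|\Pi_x|\le C(1+\#(\cP\cap\D))$. So $\Pi_x^s\to\Pi_x$ there, by martingale convergence given $(h,\Psi)$. By (Q3), the following then holds on the quantum cone for every $\e$: a.s., $\Pi_x=0$ for $\mu_\Phi$-a.e.\ $x\in B_{r_0/8}$ with $\varrho_x^{1/2}<\delta_0$. Since the cells shrink as $\e\to0$,
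\begin{equation}\label{contra}
\PP\big[\Pi_{\eta(t)}=0\text{ for a.e. }t\in(y_0,y_1)\big]\to1 .
\end{equation}

\emph{Step 2.} By time reversal we may assume $\vartheta>0$. Add a point at time $0$. Consider five consecutive cells, of which the second is $\eta([y_0,0])$ and the third is $\eta([0,y_1])$. Let $\mathsf m_1,\dots,\mathsf m_5$ be the minima of $L$ on these cells. Consider the event that
\[
\mathsf m_1<\mathsf m_3<\mathsf m_2,\qquad\mathsf m_5<\mathsf m_3<\mathsf m_4,
\]
and that the same inequalities hold for $R$. Its probability is positive because $(L,R)$ is nondegenerate, and it does not depend on $\e$ by Brownian scaling.

On this event no arrow enters the second cell and four arrows enter the third. Their curvatures are therefore $4\pi/3$ and $0$. Moving the added point to a time $t$ near $0$ changes none of the minima, so it does not change the map. For such $t$,
\[
\Pi_{\eta(t)}=\text{const}+\frac{4\pi}3\,\eta\big(y_0+\vartheta(t-y_0)\big).
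\]
This is continuous and is not constant on any interval, which contradicts \eqref{contra}.
\end{proof}

\subsection{Total curvature on the sphere}

\begin{proof}[Proof of Theorem \ref{third}]
Let $\gamma=\sqrt2$ and $\Xi=h^0+\mathcal N-Q\log(1+|z|^2)$. This field has finite total mass. Its law is invariant under the LQG coordinate change for $z\mapsto1/z$. Regard $\eta$ as a loop on the sphere. The Poisson points cut it into finitely many cells, one of which contains $\infty$.

With probability tending to one there are at least three points. The union of the cell boundaries then consists of the left and right trees spanned by the points, glued at their leaves. It is a connected trivalent planar graph whose faces are the cells. Give a face with $k$ sides the curvature $\frac\pi3(6-k)$. By Euler's formula the total curvature is $4\pi$.

Let $S_\e^\circ(f)$ be the sum of these curvatures against $f$, with the vertices placed as before. It does not depend on the root of the loop. By the remark after \eqref{div}, for compactly supported $f$ it equals $S_\e(f)$ with probability tending to one.

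Choose a smooth radial function $f$ which equals $1$ near $0$ and satisfies $f(z)+f(1/z)=1$. Then
\[
S_\e^\circ(f)+S_\e^\circ(f(1/\cdot))=4\pi ,
\]
and by Lemma \ref{inversion} the two terms have the same law. So the limit law of $S_\e(f)$ is symmetric about $2\pi$. By \eqref{spheregood}, this limit is Gaussian with mean
\[
aQ\int\log(1+|z|^2)\,\Delta f(z)\,dz=aQ\int\frac{4f(z)}{(1+|z|^2)^2}\,dz=2\pi aQ .
\]
The last step holds because the spherical area measure has total mass $4\pi$ and is invariant under inversion. Hence $aQ=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CHG} A.~Contreras Hip and E.~Gwynne. Gaussian curvature on random planar maps and Liouville quantum gravity. arXiv:2406.08674.
\bibitem{DMS} B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427, 2021.
\bibitem{DS} B.~Duplantier and S.~Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.} 185, 2011.
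\bibitem{GKRV} C.~Guillarmou, A.~Kupiainen, R.~Rhodes and V.~Vargas. Conformal bootstrap in Liouville theory. \emph{Acta Math.} 233, 2024.
\bibitem{GHM} E.~Gwynne, N.~Holden and J.~Miller. An almost sure KPZ relation for SLE and Brownian motion. \emph{Ann. Probab.} 48, 2020.
\bibitem{GHS} E.~Gwynne, N.~Holden and X.~Sun. Mating of trees for random planar maps and Liouville quantum gravity: a survey. arXiv:1910.04713.
\bibitem{GMS19} E.~Gwynne, J.~Miller and S.~Sheffield. Harmonic functions on mated-CRT maps. \emph{Electron. J. Probab.} 24, 2019.
\bibitem{GMS21} E.~Gwynne, J.~Miller and S.~Sheffield. The Tutte embedding of the mated-CRT map converges to Liouville quantum gravity. \emph{Ann. Probab.} 49, 2021.
\bibitem{HS} N.~Holden and X.~Sun. Convergence of uniform triangulations under the Cardy embedding. \emph{Acta Math.} 230, 2023.
\bibitem{HY1} N.~Holden and P.~Yu. Circle packing and Riemann uniformization of random planar maps in an ergodic scale-free environment. arXiv:2603.06528.
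\bibitem{HY2} N.~Holden and P.~Yu. The circle packing and Riemann uniformization embedding of the tree-weighted planar maps converges to Liouville quantum gravity. arXiv:2610.10505.
\bibitem{Jan} S.~Janson. \emph{Gaussian Hilbert spaces}. Cambridge University Press, 1997.
\bibitem{LRV} H.~Lacoin, R.~Rhodes and V.~Vargas. Complex Gaussian multiplicative chaos. \emph{Comm. Math. Phys.} 337, 2015.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson process}. Cambridge University Press, 2018.
\bibitem{LSW} G.~Lawler, O.~Schramm and W.~Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. \emph{Ann. Probab.} 32, 2004.
\bibitem{IG2} J.~Miller and S.~Sheffield. Imaginary geometry II: reversibility of SLE$_\kappa(\rho_1;\rho_2)$ for $\kappa\in(0,4)$. \emph{Ann. Probab.} 44, 2016.
\bibitem{IG4} J.~Miller and S.~Sheffield. Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees. \emph{Probab. Theory Related Fields} 169, 2017.
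\bibitem{Pol} A.~M.~Polyakov. Quantum geometry of bosonic strings. \emph{Phys. Lett. B} 103, 1981.
\bibitem{RV} R.~Rhodes and V.~Vargas. Gaussian multiplicative chaos and applications: a review. \emph{Probab. Surv.} 11, 2014.
\end{thebibliography}

\end{document}
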